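# Averaging on Manifolds without Unique Ergodicity, and its Rate on Path Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study fully coupled slow-fast stochastic differential equations whose fast generators $\mathcal L_x$ satisfy Hörmander's condition on a compact manifold, with possibly several invariant measures. The ergodic projection is continuous in $x$, and a locally uniform law of large numbers holds, exactly when the number of ergodic measures is locally constant. This settles a problem of X.-M. Li. In that case the slow motion converges to the projection of a diffusion on a finite covering space. Otherwise it may have no limit. If the slow manifold is compact, and the averaged operator is elliptic or the invariant densities are positive, we couple the slow motion with its limit so that the paths stay within $\epsilon^{1/2-\delta}$, for every $\delta>0$. The exponent $1/2$ is optimal, and $\delta=0$ is impossible.

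*Table of Contents*

1. Introduction
2. Examples
3. Ergodic theorem without uniqueness of the invariant measure
4. Basic estimates
5. Proof of Theorem 2
6. Proof of Theorem 3
7. The examples revisited

## 1. Introduction

When a system with a conserved quantity is slightly perturbed, that quantity moves slowly while the remaining coordinates explore its level sets. The slow motion then feels only an average over the level set. If the level set contains several ergodic components, one has to decide which average is meant. Once the limit is identified, one would also like to know how far the slow paths are from it. We treat both questions.

Let $N$ and $G$ be connected Riemannian manifolds, with $G$ compact, and let $\rho$ be the distance on $N$. Let $B,W$ be independent Brownian motions on $(\Omega,\mathcal F,\mathcal F_t,\mathbf P)$. Consider

$$
\left\{\begin{aligned}
dx_t^\epsilon&=\sum_{i=1}^{m_1}X_i(x_t^\epsilon,y_t^\epsilon)\circ dB^i_t+X_0(x_t^\epsilon,y_t^\epsilon)\,dt, &&x_0^\epsilon=x_0,\\
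dy_t^\epsilon&=\frac1{\sqrt\epsilon}\sum_{i=1}^{m_2}Y_i(x_t^\epsilon,y_t^\epsilon)\circ dW^i_t+\frac1\epsilon Y_0(x_t^\epsilon,y_t^\epsilon)\,dt, &&y_0^\epsilon=y_0,
\end{aligned}\right.\tag{1.1}
$$

where the smooth vector fields $X_i$ and $Y_i$ are tangent to $N$ and $G$ respectively. The generator is $\epsilon^{-1}\mathcal L+\mathcal A$, where

$$\mathcal L=\tfrac12\sum_{i\ge1} Y_i^2+Y_0,\qquad \mathcal A=\tfrac12\sum_{i\ge1} X_i^2+X_0 .$$

Throughout, each frozen operator $\mathcal L_x$ satisfies *Hörmander's condition*: $Y_0(x,\cdot),\dots,Y_{m_2}(x,\cdot)$ and their iterated brackets span $TG$.

Stochastic averaging goes back to [Ha]; see [PSV] for correctors and [Ku] for a general qualitative theory. Our starting point is Li's paper [Li17]. For compact $G$ she proves weak convergence of $x^\epsilon$ when each $\mathcal L_x$ has a unique invariant probability measure, under geometric and growth conditions. (She also allows non-compact $G$, with a law of large numbers as a hypothesis. We do not consider this.) She asks whether the ergodic projection is continuous and the law of large numbers locally uniform when uniqueness is dropped, and she leaves the rate of convergence open. The projection for a single operator appears in [Li16].

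For finite state fast chains, several invariant measures are treated in [GOPS], with fixed ergodic classes, and in [FKo], with one regular bifurcation.

For elliptic fast motions on Euclidean spaces, the error of one-time distributions has order $\epsilon$; see [RSX, RX], and [XZ] for recent developments. The pathwise error has order $\sqrt\epsilon$ if the slow noise coefficients do not depend on $y$ [RSX]. If they do depend on $y$, convergence in $L^2$ can fail [WS], and a new coupling has to be built. Path space rates for related models, in which the fast motion is not influenced by the slow one, are in [AM, LW, Ki, FKi]. For Markov chains approximating diffusions see [KKM]. We know of no earlier result reaching the exponent $1/2$ for (1.1), even for elliptic equations on a torus.

Our coupling uses the dyadic scheme of Komlós, Major and Tusnády [KMT], which was brought to the numerical analysis of SDEs in [Da, FL]. We couple the driving noise and then control its iterated integrals, as in [FL]. The passage from the second level to the higher ones follows an idea in [RiX]. The new difficulty is that the law of the noise depends on the solution it drives. We handle this by a depth-first order, in which only logarithmically many future values are known at any moment, and by an expansion of their joint law to all orders.

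*Outline of the paper.* In §2 we present examples showing that the results are sharp. Theorem 1 is proved in §3, Theorem 2 in §§4–5 and Theorem 3 in §6. In §7 we return to the examples.

### 1.1 Description of results

Let $z_t^x$ be the $\mathcal L_x$-diffusion and $P_t^x$ its semigroup. By Lemma 3.1, $\mathcal L_x$ has finitely many ergodic probability measures

$$\mu_x^j=q^j(x,y)\,dy,\qquad j=1,\dots,k(x).$$

Started at $y$, the diffusion selects a random index $\iota$, with $\mathbf P(\iota=j)=h^j(x,y)$. The *ergodic projection* is $\Pi_xf=\sum_jh^j(x,\cdot)\,\mu^j_x(f)$. We write $\|\cdot\|_s$ for the Sobolev norms on $G$.

**Theorem 1 (Locally uniform law of large numbers).** *The function $k$ is upper semi-continuous. For $x_0\in N$ the following are equivalent.*

*(a) $k$ is constant near $x_0$.*

*(b) $x\mapsto\Pi_xf(y)$ is continuous at $x_0$, for all smooth $f$ and all $y$.*

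*(c) For all smooth $f$, $\frac1T\int_0^TP^x_tf\,dt\to\Pi_xf$ as $T\to\infty$, uniformly on $G$ and for $x$ near $x_0$.*

*If they hold, then near $x_0$ the measures can be labelled so that $q^j$ and $h^j$ are smooth in $(x,y)$. Moreover, for $s>1+\frac12\dim G$ and $T\ge1$,*

$$\Big\|\frac1T\int_0^Tf(z^x_t)\,dt-\mu_x^\iota(f)\Big\|_{L^2(\Omega)}\le \frac{C\|f\|_s}{\sqrt T},\tag{1.2}$$

*with $C$ independent of the starting point and of $x$ near $x_0$.*

Suppose that $k$ is constant. Then

$$\tilde N=\{(x,\mu):\ \mu\text{ is ergodic for }\mathcal L_x\}$$

is a smooth $k$-fold covering $\mathsf p:\tilde N\to N$. A point $\tilde x\in\tilde N$ carries a measure $\mu_{\tilde x}$ and an absorption probability $h(\tilde x,\cdot)$. Lift the vector fields to $\tilde N$ and set

$$\bar{\mathcal L}f(\tilde x)=\int_G\mathcal Af(\tilde x,y)\,\mu_{\tilde x}(dy).$$

Let $\bar x_t$ be the image under $\mathsf p$ of the $\bar{\mathcal L}$-diffusion with initial law $\sum_{\mathsf p\tilde x=x_0}h(\tilde x,y_0)\delta_{\tilde x}$.

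**Theorem 2 (Averaging).** *Suppose that $k$ is constant and that $\bar x$ does not explode. Then for every $T$ the probability that $x^\epsilon$ explodes before $T$ tends to zero, and $x^\epsilon$ converges weakly to $\bar x$ in $C([0,T];N)$. If $N$ is compact and $f$ is smooth, then*

$$\sup_{t\le T}|\mathbf Ef(x^\epsilon_t)-\mathbf Ef(\bar x_t)|\le C\epsilon .$$

**Assumption 1.** $N$ is compact, $k$ is constant, and **one** of the following holds.

(i) $\bar{\mathcal L}$ is elliptic.

(ii) Each $\mathcal L_x$ has an invariant probability measure with strictly positive density.

**Theorem 3 (Rate on path space).** *Suppose Assumption 1 and let $T,\delta>0$. For each $\epsilon\in(0,1]$, the processes $x^\epsilon$ and $\bar x$ can be realised on one probability space so that*

$$\mathbf P\Big(\sup_{t\le T}\rho(x^\epsilon_t,\bar x_t)>\epsilon^{1/2-\delta}\Big)\le C\epsilon .$$

*If $k=1$, then in addition $\|\sup_{t\le T}\rho(x^\epsilon_t,\bar x_t)\|_{L^p}\le C_p\,\epsilon^{1/2-\delta}$ for every $p<\infty$. The constants do not depend on $\epsilon$.*

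**Remarks.**

1. The Prokhorov and 2-Wasserstein distances between the laws on $C([0,T];N)$ are therefore $O(\epsilon^{1/2-\delta})$. By Proposition 2.2 both can be as large as $c\sqrt\epsilon\log(1/\epsilon)$.
2. Condition (ii) forces $k=1$, since the ergodic measures have disjoint supports. It holds under the strong Hörmander condition, and whenever the $Y_i$ preserve a volume. It allows arbitrary degeneracy of $\bar{\mathcal L}$.
3. The constancy of $k$ cannot be removed from Theorem 2; see Proposition 2.1.

## 2. Examples

### 2.1 A discontinuous projection

On $\mathbb T=\mathbb R/2\pi\mathbb Z$ let

$$\mathcal L^0=\tfrac12(\cos2y\,\partial_y)^2+\sin2y\,\partial_y .$$

Hörmander's condition holds. The noise vanishes only at the ends of the arcs $E^+=[\frac\pi4,\frac{3\pi}4]$ and $E^-=-E^+$, where the drift points into the arcs. Both arcs are invariant, and from any point one of their midpoints can be reached. So there are exactly two ergodic measures $\mu^\pm$, carried by $E^\pm$.

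The real analytic family $\mathcal L_x=\mathcal L^0+\frac12x^2\partial_y^2$ has $k(0)=2$, and $k(x)=1$ for $x\neq0$. By Theorem 1, both questions in [Li17, §1.1] have a negative answer in general.

### 2.2 A limit that is not Markov

Let $N=\mathbb R/\pi\mathbb Z$, let $\mathcal L_x$ be $\mathcal L^0$ rotated by $x$, and let $dx^\epsilon=dB+\sin y^\epsilon\,dt$. Then $k=2$, and going once around $N$ exchanges the two measures. Thus $\tilde N=\mathbb T$, and the averaged equation is

$$d\tilde x=dB+c\cos\tilde x\,dt,\qquad c=\mu^+(\sin)>0 .$$

The drift of $\bar x=\tilde x \bmod\pi$ depends on the parity of its winding number. The covering space is therefore needed.

### 2.3 Failure of averaging, and lower bounds

**Proposition 2.1.** *There is a system (1.1) on $\mathbb R^2\times\mathbb T$, with smooth bounded coefficients and satisfying Hörmander's condition, for which $x^\epsilon$ does not converge in law.*

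**Proposition 2.2.** *Let $N=G=\mathbb T$, $dy^\epsilon=\epsilon^{-1/2}dW$ and $dx^\epsilon=\sigma(y^\epsilon)\,dB$. Here $\sigma>0$ is smooth, $\sigma^2$ has mean $1$, and $\sigma^2\ge2$ on an arc. There is $c>0$ such that, for any couplings,*

$$\mathbf P\Big(\sup_{t\le1}\rho(x_t^\epsilon,\bar x_t)\ge c\sqrt\epsilon\log(1/\epsilon)\Big)\to1 .$$

The second example satisfies both (i) and (ii). The proofs are in §7.

## 3. Ergodic theorem without uniqueness of the invariant measure

We use the following known facts ([Hö]; see [Li17, §3] for this form). The operators $\mathcal L_x$ and $\mathcal L_x^*$ are hypo-elliptic and Fredholm of index zero. For $x$ in a compact set there is $\kappa>0$ such that, for each $s\ge0$ and uniformly in $x$,

$$\|u\|_{s+\kappa}\le C_s(\|\mathcal L_xu\|_s+\|u\|_0),\tag{3.1}$$

and the same holds for $\mathcal L_x^*$.

**Lemma 3.1.** *Fix $x$ and omit it from the notation.*

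1. *$C^\infty(G)=\ker\mathcal L\oplus\mathcal LC^\infty(G)$. Let $\Pi$ be the projection onto the first summand, and define $Rf$ by $\mathcal LRf=\Pi f-f$ and $\Pi Rf=0$.*
2. *There are exactly $k=\dim\ker\mathcal L$ ergodic measures $\mu^j$, and they have smooth densities. We have $\Pi f=\sum h^j\mu^j(f)$, where $h^j\in\ker\mathcal L$, $h^j\ge0$ and $\sum h^j=1$. Also $h^i=\delta_{ij}$ on the support $E^j$ of $\mu^j$.*
3. *If $f$ vanishes on $\bigcup E^j$, so does $Rf$.*
4. *$h^j(z_t)\to\mathbf 1_{\{\iota=j\}}$ almost surely, for a random index $\iota$.*

*Proof.* If $u=\mathcal Lv$ and $\mathcal Lu=0$, then $P_tv=v+tu$ is bounded, so $u=0$. Since the index is zero, (1) follows. Moreover

$$\int_0^TP_t(f-\Pi f)\,dt=Rf-P_TRf .\tag{3.2}$$

Thus $\Pi$ is the Cesàro limit of $P_t$, and each $\Pi(y,\cdot)$ is an invariant probability measure. These measures span the $k$-dimensional space $\ker\mathcal L^*$, which consists of smooth densities and contains every invariant probability measure.

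Distinct ergodic measures are mutually singular, and every invariant probability measure is a mixture of them. So they form a basis of $\ker \mathcal L^*$, and $\Pi(y,\cdot)=\sum h^j(y)\mu^j$ is a convex combination. From $\mu^j\Pi=\mu^j$ we get $\mu^j(h^i)=\delta_{ij}$. As $0\le h^i\le1$, this proves (2).

The sets $E^j$ are invariant, by the Feller property. If $f$ vanishes on them, then $\Pi f=0$, and (3.2) gives $Rf=P_TRf$ on $E^j$. Hence $Rf=\Pi Rf=0$ there, which is (3). Finally, $h^j(z_t)$ is a bounded martingale and $\Pi(h^j(1-h^j))=0$, so its limit is $0$ or $1$. □

**Proposition 3.2.** *We have $k(x)\le k(x_0)$ for $x$ near $x_0$. If equality holds on a neighbourhood, then on a smaller neighbourhood $U$ the functions $q^j,h^j$ can be chosen smooth, $\Pi$ and $R$ act continuously on $C^\infty(U\times G)$, and $R_x$ is uniformly bounded in each Sobolev norm.*

*Proof.* Put $\mathcal T_x=\Pi_{x_0}-\mathcal L_x$. By Lemma 3.1(1), $\mathcal T_{x_0}$ is bijective on $C^\infty(G)$.

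We claim that $\|u\|_0\le C\|\mathcal T_xu\|_0$ for $x$ near $x_0$. Otherwise there are $x_n\to x_0$ and $u_n$ with $\|u_n\|_0=1$ and $\mathcal T_{x_n}u_n\to0$. By (3.1) a subsequence converges in $L^2$. Its limit is a non-zero solution of $\mathcal T_{x_0}u=0$, smooth by hypo-ellipticity, which is impossible.

The same argument applies to $\mathcal T_x^*$. By duality, hypo-ellipticity and (3.1), $\mathcal T_x$ is invertible on $C^\infty(G)$, with inverse uniformly bounded in each Sobolev norm. The identity

$$\mathcal T_x^{-1}-\mathcal T_{x'}^{-1}=\mathcal T_x^{-1}(\mathcal L_x-\mathcal L_{x'})\mathcal T_{x'}^{-1}$$

lets us differentiate in $x$, each derivative costing two derivatives in $y$. So $\mathcal T^{-1}$ and $(\mathcal T^*)^{-1}$ act continuously on $C^\infty(U\times G)$.

If $\mathcal L_xu=0$, then $u=\mathcal T_x^{-1}\Pi_{x_0}u$. Therefore

$$\ker\mathcal L_x\subset\mathcal T_x^{-1}\ker\mathcal L_{x_0},\qquad \ker\mathcal L_x^*\subset(\mathcal T^*_x)^{-1}\ker\mathcal L^*_{x_0}.$$

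This gives $k(x)\le k(x_0)$. If $k$ is constant, both inclusions are equalities. Both kernels then have smooth frames, and so $\Pi_x$ has a jointly smooth integral kernel.

Let $v=\mathcal T_x^{-1}(f-\Pi_xf)$. Applying $\Pi_x$ to the equation for $v$ gives $\Pi_x\Pi_{x_0}v=0$. For $x$ near $x_0$, $\Pi_x$ is injective on $\ker\mathcal L_{x_0}$, so $\Pi_{x_0}v=0$. Hence $R_x=(1-\Pi_x)\mathcal T_x^{-1}(1-\Pi_x)$, which proves the claims about $R$.

Finally take $g=\sum_j j\,h^j(x_0,\cdot)$. The map $u\mapsto\Pi_x(gu)$ on $\ker\mathcal L_x$ has eigenvectors $h^j(x,\cdot)$ and eigenvalues $\mu_x^j(g)$. These eigenvalues are distinct at $x_0$, so the eigenprojections are smooth near $x_0$. Applied to the constant $1$ they give the $h^j$, and the $q^j$ form the dual basis. □

*Proof of Theorem 1.* By Proposition 3.2 and (3.2), (a) implies (c). A uniform limit of continuous functions is continuous, so (c) implies (b).

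Assume (b), and choose $y_i\in E^i_{x_0}$. The matrix $\big(\Pi_xh^j(x_0,\cdot)\big)(y_i)$ is the identity at $x_0$, hence invertible nearby. So $k(x)\ge k(x_0)$, and (a) follows.

For (1.2), let $g=\Pi_xf$. Itô's formula for $R_xf$ and the Sobolev embedding give

$$\Big\|\int_0^T(f-g)(z_t^x)\,dt\Big\|_{L^2}\le C\|f\|_s\sqrt T.$$

The martingale $g(z^x_t)$ converges to $\mu^\iota_x(f)$. Hence, by (3.2),

$$\int_0^T\mathbf E|g(z^x_t)-\mu_x^\iota(f)|^2dt=\int_0^T\big(\Pi_xg^2-P^x_tg^2\big)\,dt\le2|R_x(g^2)|_\infty\le C|f|_\infty^2 .$$

The Cauchy–Schwarz inequality completes the proof. □

## 4. Basic estimates

From now on we usually omit the superscript $\epsilon$.

**Lemma 4.1.** *Let $c$ be smooth and supported in $D\times G$, where $D$ is compact and $k$ is locally constant near $D$. For $s\le t\le T$, the process $\int_s^t(c-\Pi c)(x_r,y_r)\,dr$ is within $C\epsilon$ of a martingale, and its $L^p$ norm is at most $C_p(\epsilon+\sqrt{\epsilon(t-s)})$. The constants are linear in a fixed $C^n$ norm of $c$. The same holds if $c$ depends smoothly on time.*

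*Proof.* By Itô's formula the integral equals

$$-\epsilon\,Rc\,\Big|_s^t+\epsilon\int_s^t(\partial_r+\mathcal A)Rc\,dr+\epsilon\sum_i\int_s^tX_iRc\,dB^i+\sqrt\epsilon\sum_i\int_s^tY_iRc\,dW^i .$$

Apply Proposition 3.2 and the Burkholder–Davis–Gundy inequality. □

For the rest of this section, $k$ is constant and the $X_i$ have compact support. Let $\tilde x^1_t,\dots,\tilde x^k_t$ be the lifts of $x_t$ to $\tilde N$, and put $h_t^j=h(\tilde x^j_t,y_t)$, so that $\sum_jh^j_t=1$. Define

$$\mathcal O=\{(x,y):\ q^j(x,y)>0\text{ for some }j\}.$$

This set is open, and $h$ is locally constant over it *in both variables*. This is why the slow motion causes no switching between ergodic classes in the limit.

**Lemma 4.2.** *For $f\in C^\infty(\tilde N)$, the process $h^j_tf(\tilde x_t^j)-\int_0^th^j_r\,\bar{\mathcal L}f(\tilde x^j_r)\,dr$ is within $C\epsilon$ of a martingale on $[0,T]$. In particular, so is $h_t^j$.*

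*Proof.* We have $\mathcal L(hf)=0$, and $\mathcal A(hf)=h\mathcal Af$ over $\mathcal O$. By Lemma 3.1(2), $\Pi\mathcal A(hf)=h\bar{\mathcal L}f$. Apply Itô's formula to $hf$, and then Lemma 4.1 to the lifted system. □

**Lemma 4.3.** *Let $N$ be compact, $0<\delta<1$ and $\tau=\epsilon^{1-\delta}$. There are a deterministic time $t_1\le\tau$ and an $\mathcal F_{t_1}$-measurable index $\iota_\epsilon$ such that*

$$|\mathbf P(\iota_\epsilon=j)-h_0^j|\le C\epsilon,\qquad \mathbf P\Big(\inf_{t_1\le t\le T}h_t^{\iota_\epsilon}\le\tfrac12\Big)\le C\epsilon .$$

*Proof.* The smooth functions vanishing on $\mathcal O$ are annihilated by $\Pi$, and they form a space stable under $\mathcal A$ and $R$. For such a function $c$ and for $\omega\in C_c^\infty(0,\tau)$, Itô's formula gives

$$\int\omega\,\mathbf Ec(x_t,y_t)\,dt=\epsilon\int\omega\,\mathbf E\mathcal ARc(x_t,y_t)\,dt+\epsilon\int\omega'\,\mathbf ERc(x_t,y_t)\,dt .$$

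Take $\omega=\tau^{-1}\omega_0(\cdot/\tau)$, with $\omega_0$ a smooth probability density. After $n$ iterations the left side is seen to be $O((\epsilon/\tau)^n)$.

Apply this to $\Psi=1-\sum_j(h^j)^2\ge0$, with $n\delta\ge1$. We find $t_1\le\tau$ with $\mathbf E\Psi(x_{t_1},y_{t_1})\le C\epsilon$. Let $\iota_\epsilon$ maximise $h^j_{t_1}$. Then $1-h^{\iota_\epsilon}_{t_1}\le\Psi(x_{t_1},y_{t_1})$. Both assertions now follow from Lemma 4.2, the second by optional stopping. □

## 5. Proof of Theorem 2

Suppose first that the $X_i$ have compact support. The lifts are then tight. Let $Q^{j,\epsilon}$ be the law of $\tilde x^j$ on $[0,T]$ under the measure $h^j_T\,d\mathbf P$. These measures are tight, and their masses tend to $h_0^j$.

Let $\Phi$ be a bounded continuous function of the path up to time $s$. By Lemma 4.2, $\mathbf E(h_T^j\mid\mathcal F_r)=h_r^j+O(\epsilon)$. A second use of that lemma gives

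$$\mathbf E\Big[h_T^j\,\Phi\,\Big(f(\tilde x^j_t)-f(\tilde x^j_s)-\int_s^t\bar{\mathcal L}f(\tilde x_r^j)\,dr\Big)\Big]=O(\epsilon).$$

The martingale problem for $\bar{\mathcal L}$ is well posed, because a smooth non-negative matrix has a locally Lipschitz square root [SV79, §5.2]. So $Q^{j,\epsilon}$ converges to $h_0^j$ times the law of the $\bar{\mathcal L}$-diffusion from $\tilde x_0^j$. Project to $N$ and sum over $j$. Since $\sum_jh_T^j=1$, we obtain the convergence of $x^\epsilon$.

In general, choose a relatively compact open set in which $\bar x$ stays up to time $T$ with probability close to $1$. Replace $\mathcal A$ by $\chi^2\mathcal A$, where $\chi\in C_c^\infty(N)$ equals $1$ on that set. Nothing changes before the exit time, and the result follows from the portmanteau theorem.

If $N$ is compact, then $\partial_tu=\bar{\mathcal L}u$, $u(0)=f\circ\mathsf p$ has a smooth solution, by Oleinik's theorem [SV79, §3.2]. The proof of Lemma 4.2, applied to $u(t-r,\cdot)$, gives

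$$\mathbf E[h_t^jf(x_t)]=h_0^j\,u(t,\tilde x_0^j)+O(\epsilon).$$

Sum over $j$. □

## 6. Proof of Theorem 3

Until the last paragraphs of §6.5 we assume $k=1$, and we regard $N$ as a compact submanifold of $\mathbb R^D$, not necessarily connected. The initial values may be random. Fix $\delta\in(0,\frac14)$ and three time scales

$$\tau=\epsilon^{1-\delta},\qquad \ell\asymp\epsilon^{1-2\delta},\qquad H\asymp\epsilon^{\delta},$$

where $\ell$ and $H$ are powers of $2$.

We write $A\prec b$ if $\|A\|_{L^p}\le C_{p,\gamma}\,\epsilon^{-\gamma}b$ for all $p<\infty$, all $\gamma>0$ and small $\epsilon$, uniformly in the initial values and in any indices. Such bounds can be multiplied. They survive sums of $\prec1$ terms, and maxima over $\epsilon^{-C}$ terms. We write $\mathcal W_p$ for the Wasserstein distance.

### 6.1 The driving martingale

We may add components to $B$, with zero vector fields attached to them.

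**Lemma 6.1.** *There are vector fields $V_\alpha$, independent of $\epsilon$, with $\sum_\alpha\|V_\alpha\|_{C^n}<\infty$ for all $n$ and $\bar{\mathcal L}=\frac12\sum_{\alpha\ge1}V_\alpha^2+V_0$. There are also an integer $d\prec1$ and a matrix function $\theta(x,y)$ with $d$ rows, with $\|\theta\|_{C^n}\prec1$ for all $n$, such that*

$$\Pi(\theta\theta^T)=I_d,\qquad \Big|X_i-\sum_{\alpha=1}^ dV_\alpha\theta_{\alpha i}\Big|\le C\epsilon\quad(i\ge1),\qquad\sum_{\alpha>d}|V_\alpha|\le C\epsilon .$$

*Proof.* In case (i), let $X$ be the matrix with columns $X_1,\dots,X_{m_1}$. The matrix $\Pi(XX^T)$ has range $T_xN$. Its square root $V$ and the pseudo-inverse $V^+$ are therefore smooth. Take for $V_\alpha$ the columns of $V$, and let $\theta=(V^+X,\ \mathsf n)$, where $\mathsf n$ is the orthogonal projection onto the normal space.

In case (ii), let $(e_j)$ be an orthonormal basis of eigenfunctions of the Laplacian on $G$. For $\alpha=(j,i)$ put

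$$V_\alpha(x)=\int_GX_i(x,y)\sqrt{q(x,y)}\,e_j(y)\,dy,\qquad\theta_{\alpha i'}=\delta_{ii'}\,\frac{e_j}{\sqrt q}.$$

The norms of $V_{(j,i)}$ decay faster than any power of $j$, while those of $e_j$ grow polynomially. Keep the indices $j\le j_0$, where $j_0\geq1$ is minimal subject to

$$\sum_{j>j_0}\sum_i|V_{(j,i)}|_\infty(1+|e_j|_\infty)\le\epsilon.$$

Then $j_0\prec1$. The assertions follow from orthonormality and Parseval's identity. □

Define the $\mathbb R^d$-valued martingale

$$M_t=\int_0^t\theta(x_s,y_s)\,dB_s .$$

It drives the slow equation, and its bracket averages to that of a Brownian motion. We shall couple it with one.

### 6.2 An Edgeworth expansion

A *profile* is a smooth function $\varphi:[0,\infty)\to\mathbb R$ that vanishes on $[H,\infty)$ and satisfies $|\varphi^{(r)}|\le C_r\tau^{-r}$ for all $r\geq0$. The letter $Z$ denotes independent standard Gaussian vectors in $\mathbb R^d$.

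**Proposition 6.2.** *Fix the initial point. Let $\varphi_1,\dots,\varphi_n$ be profiles, with $n\prec1$, and let $\eta_j^2\ge\tau$. Put*

$$U_j=\int\varphi_j\,dM+\eta_jZ_j,\qquad \Sigma=\Big(\int\varphi_i\varphi_j\,dt+\eta_j^2\delta_{ij}\Big)_{i,j}\otimes I_d .$$

*Suppose that $\Sigma\ge ca$, where $\tau\le a\le1$. Then for every $K$ there is a polynomial $Q$, with $Q\prec\epsilon/a$ under $\mathcal N(0,\Sigma)$, such that*

$$\|\operatorname{Law}(U)-(1+Q)\,\mathcal N(0,\Sigma)\|_{TV}\le C\epsilon^K .$$

*Proof.* Define $\Sigma_t$ like $\Sigma$, integrating over $[t,H]$ only. For a bounded measurable function $F$, put $u(t,v)=\int F(v+z)\,\mathcal N(0,\Sigma_t)(dz)$. Put also $v_t=(\int_0^t\varphi_j\,dM)_j$, so that $\mathbf EF(U)=\mathbf Eu(H,v_H)$.

For $\zeta\in(\mathbb R^d)^n$ write $\xi_t=\sum_j\varphi_j(t)\zeta_j$ and

$$\mathcal B_t=\mathcal A+\sum_{i\ge1}(\xi_t^T\theta)_iX_i+\tfrac12\,\xi_t^T(\theta\theta^T-I)\xi_t .$$

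Let $\phi(t,x,y;\zeta)$ be a polynomial in $\zeta$ with smooth coefficients, equal to $1$ at $t=H$. Set $\varrho=(\partial_t+\epsilon^{-1}\mathcal L+\mathcal B_t)\phi$. Substitute $\nabla=\nabla_v$ for $\zeta$. Since $u$ solves the backward heat equation, Itô's formula gives

$$\mathbf EF(U)=\phi(0,x_0,y_0;\nabla)u(0,0)+\int_0^H\mathbf E\big[\varrho(t,x_t,y_t;\nabla)u(t,v_t)\big]dt .\tag{6.1}$$

We take $\phi=\sum_{j=0}^L\phi_j$, where $\phi_j=f_j+s_j$, $f_0=0$, $s_0=1$ and

$$f_{j+1}=\epsilon R(\partial_t+\mathcal B_t)\phi_j,\qquad s_{j+1}=\int_t^H\Pi\mathcal B_r(f_{j+1}+s_j)\,dr .$$

Here $s_j$ does not depend on $y$, $\Pi f_j=0$, and $\phi_j$ has degree at most $4j$. For $j\ge1$, $\phi_j$ vanishes for $t\ge H$. The sum telescopes, and

$$\varrho=(1-\Pi)(\partial_t+\mathcal B_t)\phi_L+\Pi\mathcal B_ts_L .$$

Fix $t_0$ and a real $\zeta$ with $\zeta^T\Sigma_{t_0}\zeta\le1$. Put $b=\max(1,|\zeta|^2)$. Then

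$$b\le\tau^{-1},\qquad\int_{t_0}^H|\xi_t|^2dt\le1,\qquad|\partial_t^r\xi_t|\prec\sqrt b\,\tau^{-r}.$$

We claim that for $t\ge t_0$ and $j\ge1$, in every $C^m$ norm in $(x,y)$,

$$\partial_t^rf_j,\ \partial_t^rs_j\ \prec\ \epsilon b\,\epsilon^{(j-1)\delta/2}\,\tau^{-r}.\tag{6.2}$$

For $j=1$, note that $f_1=\frac\epsilon2R(\xi^T(\theta\theta^T-I)\xi)$ and $\Pi\mathcal B1=0$. The induction rests on three observations, together with Proposition 3.2.

- The operator $\epsilon R(\partial_t+\mathcal B_t)$ gains a factor $\epsilon/\tau=\epsilon^\delta$.
- The coefficients of $\mathcal B_t$ are $\prec1+|\xi_t|^2$, which has integral at most $2$. So $\int_t^H\Pi\mathcal Bf_{j+1}$ obeys the same bound as $f_{j+1}$. Its time derivatives do too, because $b\le\tau^{-1}$.
- Since $\Pi(\theta\theta^T)=I$ and $s_j$ does not depend on $y$, the quadratic term drops out of $\Pi\mathcal Bs_j$. The remaining coefficients are $\prec1+|\xi_t|$, which has integral at most $2\sqrt H$. So $\int_t^H\Pi\mathcal Bs_j$ gains a factor $\epsilon^{\delta/2}$. Its time derivatives gain $\sqrt\tau\le\epsilon^{\delta/2}$.

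This proves (6.2). It follows that $\varrho(t)\prec\tau^{-1}\epsilon^{L\delta/2}$ on the ellipsoid $\{\zeta^T\Sigma_t\zeta\le1\}$. At $t_0=0$ we have $b\le C/a$, so $\phi(0)-1\prec\epsilon/a$ on $\{\zeta^T\Sigma\zeta\le1\}$.

Now let $P$ be a polynomial of bounded degree, with $|P|\le\kappa$ on $\{\zeta^T\Sigma_t\zeta\le1\}$. Change coordinates so that $\Sigma_t=I$. Restricting to coordinate subspaces of bounded dimension, we see that every coefficient of $P$ is $O(\kappa)$. There are $\prec1$ coefficients. Gaussian integration by parts gives

$$P(\nabla)u(t,v)=\int F(v+z)\tilde P(z)\,\mathcal N(0,\Sigma_t)(dz),$$

where $\tilde P\prec\kappa$ is the corresponding combination of Hermite polynomials. Apply this to $\phi(0)-1$ and to $\varrho(t)$ in (6.1), and take $L$ large. □

### 6.3 Conditional laws

Let $\gamma$ be a standard Gaussian measure, $\mathsf L$ its Ornstein–Uhlenbeck operator and $g$ a probability density. Ledoux's inequality [Le, Theorem 2] states that

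$$\mathcal W_p(g\gamma,\gamma)\le p\,\|\nabla\mathsf L^{-1}(g-1)\|_{L^p(\gamma)}.$$

Mehler's formula gives $|\nabla e^{t\mathsf L}f|\le(e^{2t}-1)^{-1/2}(e^{t\mathsf L}f^2)^{1/2}$. Hence, in any dimension and for $p\ge2$,

$$\mathcal W_p(g\gamma,\gamma)\le\tfrac{\pi p}2\,\|g-1\|_{L^p(\gamma)} .\tag{6.3}$$

**Lemma 6.3.** *Let $\gamma_1\otimes\gamma_2$ be a standard Gaussian measure in dimension $\prec1$, and let $\epsilon\le\kappa\le C\epsilon^\delta$. Let $(U,U')$ be a random vector with $U\prec1$. Suppose that, for each $K$, its law is within $C\epsilon^K$ in total variation of $(1+Q)\gamma_1\otimes\gamma_2$, for some $Q\prec\kappa$. Then for every $p$,*

$$\mathcal W_p\big(\operatorname{Law}(U\mid U'),\gamma_1\big)\prec\kappa .$$

*Proof.* It suffices to bound the $p$-th moment of $\mathcal W_p$ for all $p\ge2$. Replacing $Q$ by $Q\mathbf 1_{\{|Q|\le1/2\}}$ and normalising changes the measure by $O(\epsilon^K)$. The conditional densities $g_v$ of the new measure satisfy $g_v\le3$ and

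$$\|g_v-1\|_{L^p(\gamma_1)}\le4\|Q(\cdot,v)\|_{L^p(\gamma_1)}\le2.$$

By (6.3), $\mathbf E\,\mathcal W_p^p(g_{U'}\gamma_1,\gamma_1)\prec\kappa^p+\epsilon^K$.

The expected total variation distance between $\operatorname{Law}(U\mid U')$ and $g_{U'}\gamma_1$ is $O(\epsilon^K)$. Use $\mathcal W_p^p(\nu,\nu')\le2^{p-1}\int|u|^p\,d|\nu-\nu'|$ and the Cauchy–Schwarz inequality. The expected $\mathcal W_p^p$ between these two measures is then $\prec\epsilon^{K/2}$. Take $K\ge2p$. □

Fix a smooth $\chi:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For grid times $t\in\ell\mathbb N$ define the smoothed values

$$S_t=\int_0^\infty\chi\Big(\frac{t-s}\tau\Big)dM_s+\sqrt\tau\,Z_t .$$

Then $S_t-M_t\prec\sqrt\tau$.

**Lemma 6.4.** *Fix the initial point. Let $\ell\le a=r_1<\dots<r_J\le H$ be grid times with gaps at least $a$, where $J\prec1$. Let $U_j=\int\varphi_j\,dM+\eta_jZ'_j$ for $j\le n\le2$, where the profiles vanish on $[a,\infty)$, $\tau\le\eta_j^2\le a$, and the $Z_j'$ are independent of the $Z_{r_i}$. Put*

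$$\bar\varphi_j=\frac1a\int_0^a\varphi_j,\qquad\Gamma_{ij}=\int_0^a(\varphi_i-\bar\varphi_i)(\varphi_j-\bar\varphi_j)+\eta_j^2\delta_{ij},$$

*and suppose that $\Gamma\ge ca$. Then*

$$\mathcal W_p\Big(\operatorname{Law}\big((U_j-\bar\varphi_jS_a)_j\mid S_{r_1},\dots,S_{r_J}\big),\ \mathcal N(0,\Gamma\otimes I_d)\Big)\prec\sqrt\tau .$$

*Also $\mathcal W_p(\operatorname{Law}(S_H),\mathcal N(0,HI_d))\prec\sqrt\tau$.*

*Proof.* Consider the vector with components $U_j-\bar\varphi_jS_a$, followed by $S_{r_1},S_{r_2}-S_{r_1},\dots$. It is the image of $(U,S_{r_1},\dots,S_{r_J})$ under a bounded invertible linear map. If $M$ were a Brownian motion, its covariance would differ from

$$\operatorname{diag}(\Gamma,\,r_1,\,r_2-r_1,\dots)\otimes I_d$$

by $O(\tau)$ in each entry. In particular, Proposition 6.2 applies to $(U,S_{r_1},\dots,S_{r_J})$.

Normalise by this block diagonal matrix. The Gaussian covariance becomes $I+O(\tau/a)$ entrywise, in dimension $\prec1$, and $\tau/a\le C\epsilon^\delta$. So its density with respect to the standard Gaussian measure is $1+Q'$ with $Q'\prec\tau/a$. By Proposition 6.2 and Hölder's inequality, Lemma 6.3 applies with $\kappa=\tau/a$. Scaling back gives the bound $\sqrt a\,\tau/a\le\sqrt\tau$.

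The last assertion is proved in the same way, with no conditioning. □

### 6.4 The coupling

Consider the dyadic intervals with length between $\ell$ and $H$. Call those of length $H$ *blocks* and those of length $\ell$ *cells*. If $I=[l,r]$ is not a cell, let $m$ be its midpoint and $I',I''$ its left and right halves. Order the intervals by their left ends, putting the longer first in case of a tie.

Let $\mathcal G_I$ be the $\sigma$-algebra generated by:

- $\mathcal F_l$ and the $Z_t$ with $t\le l$;
- the values of $S$ at the right ends of the dyadic intervals containing $I$;
- the auxiliary random variables used below before the interior of $I$ is treated.

These $\sigma$-algebras increase along the list. Each contains only $O(\log(1/\epsilon))$ values of $S$ beyond time $l$. For grid times $t>l$ we have

$$S_t-M_l=\int_l^\infty\chi\Big(\frac{t-s}\tau\Big)dM_s+\sqrt\tau Z_t.$$

So, by the Markov property at time $l$, Lemma 6.4 describes conditional laws given $\mathcal G_I$, with $a=|I|$.

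We construct a process $\beta$ by going through the list. Each step uses a fresh, independent auxiliary variable.

1. On entering a block $[l,r]$, condition on $\mathcal F_l$, on $(Z_t)_{t\le l}$ and on the earlier auxiliary variables. Choose $\beta_r-\beta_l$ with conditional law $\mathcal N(0,HI_d)$, optimally coupled with $S_r-S_l$.
2. If $I$ is not a cell, condition on $\mathcal G_I$. Choose $\beta_m-\frac12(\beta_l+\beta_r)$ with conditional law $\mathcal N(0,\frac14|I|I_d)$, optimally coupled with $S_m-\frac12(S_l+S_r)$.
3. If $I$ is a cell, fill it with an independent Brownian bridge.

Optimal couplings can be selected measurably [Vi, Corollary 5.22].

In step 2 apply Lemma 6.4 to $U_1=S_m-M_l$. Here $\bar\varphi_1=\frac12+O(\tau/|I|)$ and $\Gamma=\frac14|I|+O(\tau)$, and also $S_l-M_l\prec\sqrt\tau$. So in steps 1 and 2 the conditional $\mathcal W_p$ distance is $\prec\sqrt\tau$ for every $p$. We optimise for an exponent $p(\epsilon)$ tending to infinity slowly enough that the error has $L^{p(\epsilon)}$ norm at most $\epsilon^{-1/p(\epsilon)}\sqrt\tau$. Then every coupling error is $\prec\sqrt\tau$.

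Each Gaussian variable chosen is independent of all the earlier ones. By Lévy's construction, $\beta$ is a Brownian motion, and it has two further properties.

- Given $\mathcal G_I$, it is a Brownian bridge on $I$.
- If $l$ is the left end of a block, its increments after $l$ are independent of $\mathcal F_l$ and of its own past.

Write $M_I,\beta_I$ for the increments over $I$. Summing the errors over logarithmically many levels gives

$$M_I-\beta_I\prec\sqrt\tau .\tag{6.4}$$

Since $\beta$ anticipates $M$, (6.4) cannot be inserted into a Gronwall argument. We need the iterated integrals as well.

Put $M^0_t=\beta^0_t=t$. For a word $w$ in the letters $0,\dots,d$, let $\mathbb M_I^w$ and $\mathbb B^w_I$ be the iterated Itô integrals of $M$ and $\beta$ over $I$. Let $|w|$ be the length of $w$, with the letter $0$ counted twice. Both integrals are $\prec|I|^{|w|/2}$.

**Proposition 6.5.** *For non-empty words of bounded length and dyadic $I$,*

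$$\mathbb M^w_I-\mathbb B^w_I\prec\sqrt\ell\,|I|^{(|w|-1)/2}.$$

*Proof.* Words with one letter are covered by (6.4), and cells by the trivial bound. For two non-zero letters,

$$\mathbb M_I=\tfrac12M_I\otimes M_I-\tfrac12\langle M\rangle_I+A^M_I,$$

where $A_I^M$ is the antisymmetric part. By Lemma 4.1, $\langle M\rangle_I-|I|I_d\prec\sqrt{\epsilon|I|}$. So at this level only the areas remain to be compared. With $u\wedge v=u\otimes v-v\otimes u$, they satisfy

$$A^M_I=A^M_{I'}+A^M_{I''}+\tfrac12M_{I'}\wedge M_{I''}.\tag{6.5}$$

*Step 1: $\mathbf E(A^M_I\mid\mathcal G_I)\prec\sqrt{\ell|I|}$.*

Iterate (6.5). The areas of the cells are martingale differences for $(\mathcal F_t)$, so their sum is $\prec\sqrt{\ell|I|}$ by Burkholder's inequality. There are logarithmically many other levels. It therefore suffices to treat $\sum_JM_{J'}\wedge M_{J''}$, where $J\subset I$ runs over the intervals of one length.

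Let $\varphi_J$ be a smooth cut-off at scale $\tau$, supported in $J$ and equal to $1$ at distance more than $\tau$ from its ends. Replace $M_{J'}$ and $M_{J''}$ by $\int\varphi_{J'}dM$ and $\int\varphi_{J''}dM$. The errors in the products are martingale differences of size $\prec\sqrt{\tau|J|}$, so their sum is $\prec\sqrt{\tau|I|}$.

The new sum is the average, over independent signs $\sigma_J$, of $\int\varphi_1dM\wedge\int\varphi_2\,dM$, where

$$\varphi_1=\sum_J\sigma_J\varphi_{J'},\qquad\varphi_2=\sum_J\sigma_J\varphi_{J''}.$$

After a time shift by $l$ these are profiles. Fix the signs and put $U_j=\int\varphi_j\,dM+\sqrt{|I|}\,Z_j'$. The added noise does not change the conditional mean of the wedge product, and it ensures that $\Gamma\ge|I|$.

By Lemma 6.4, the conditional law of $(U_1,U_2)$ is within $\prec\sqrt\tau$ of the Gaussian law with mean $(\bar\varphi_1v,\bar\varphi_2v)$, where $v=S_r-M_l$, and covariance $\Gamma\otimes I_d$. Under this Gaussian law the wedge product has mean zero. Both factors are $\prec\sqrt{|I|}$, so $\mathbf E(U_1\wedge U_2\mid\mathcal G_I)\prec\sqrt{\tau|I|}$. Averaging over the signs completes Step 1.

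*Step 2: the areas.*

Let $\Delta_I=A_I^M-A_I^\beta$ and $g_I=\mathbf E(\Delta_I\mid\mathcal G_I)$. The area of a Brownian bridge has mean zero, whatever its ends. Hence $g_I\prec\sqrt{\ell|I|}$ by Step 1. For a cell $J$ put $D_J=\Delta_J-g_J$, and otherwise put

$$D_J=\tfrac12(M_{J'}\wedge M_{J''}-\beta_{J'}\wedge\beta_{J''})+g_{J'}+g_{J''}-g_J .$$

By (6.4), $D_J\prec\sqrt{\ell|J|}$. By (6.5) and the inclusions $\mathcal G_J\subset\mathcal G_{J'}\subset\mathcal G_{J''}$,

$$\mathbf E(D_J\mid\mathcal G_J)=0,\qquad\Delta_I=g_I+\sum_{J\subset I}D_J .$$

Moreover, $D_J$ is measurable for the $\sigma$-algebra of the next interval of the same length. Burkholder's inequality, applied one level at a time, gives $\Delta_I\prec\sqrt{\ell|I|}$.

*Step 3: $|w|\ge3$.*

Argue by induction on $|w|$. Chen's identity gives

$$\mathbb M^w_I=\sum_{\text{cells }J\subset I}\mathbb M_J^w+\sum_{\text{other }J\subset I}\ \sum_{w=w'w''}\mathbb M^{w'}_{J'}\mathbb M^{w''}_{J''},$$

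with $w',w''$ non-empty, and likewise for $\mathbb B$. The contribution of $J$ to the difference is $\prec\sqrt\ell\,|J|^{(|w|-1)/2}$. The exponent is at least $1$, so each level contributes $\prec\sqrt\ell\,|I|^{(|w|-1)/2}$. □

### 6.5 From the noise to the solution

Complete $\beta$ by independent Brownian motions $\beta^\alpha$, $\alpha>d$. Let $\Phi_{s,t}$ be the solution flow of

$$d\bar x=\sum_{\alpha\ge1}V_\alpha(\bar x)\circ d\beta^\alpha+V_0(\bar x)\,dt .$$

Then $\bar x_t=\Phi_{0,t}(\bar x_0)$ is an $\bar{\mathcal L}$-diffusion. We allow any $\mathcal F_0$-measurable $\bar x_0$ with $x_0-\bar x_0\prec\sqrt\tau$. The coefficients are Lipschitz and do not depend on $\epsilon$. So for $p\ge2$,

$$\|\Phi_{s,t}(x)-\Phi_{s,t}(x')\|_{L^p}\le e^{C_p(t-s)}|x-x'| .\tag{6.6}$$

Put $\mathsf D_0=\bar{\mathcal L}$ and $\mathsf D_\alpha=V_\alpha$. For $f\in C^\infty(N)$ we have $\Pi\mathcal Af=\bar{\mathcal L}f$. Itô's formula and Lemmas 4.1 and 6.1 give

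$$f(x_t)=f(x_s)+\sum_{\alpha=0}^d\int_s^t\mathsf D_\alpha f(x_r)\,dM_r^\alpha+\mathcal E_t,$$

where $\mathcal E$ is adapted and $\mathcal E_t\prec\sqrt\epsilon$.

Let $s$ be the left end of a block and $t$ a grid time in it. Iterate the last formula, taking for $f$ the coordinate functions. Writing $\mathsf D_w$ for the corresponding compositions, and summing over words with at most $L$ letters, we obtain

$$x_t-\sum_w(\mathsf D_w\mathrm{id})(x_s)\,\mathbb M^w_{[s,t]}\prec\sqrt\epsilon+H^{(L+1)/2}.$$

Since $x_s$ is independent of the increments of $\beta$ after $s$, the same expansion holds for $\Phi_{s,t}(x_s)$, with $\mathbb B$ in place of $\mathbb M$. Take $L\ge1/\delta$.

The interval $[s,t]$ is a union of logarithmically many dyadic intervals, and there are $\prec1$ words. By Chen's identity and Proposition 6.5,

$$x_t-\Phi_{s,t}(x_s)\prec\sqrt\ell .$$

Sum this over the $O(1/H)$ blocks, using (6.6) and the same independence. We get $x_t-\bar x_t\prec\sqrt\ell/H$ at all grid times up to $T$. The oscillations of both processes in a cell are $\prec\sqrt\ell$. Hence

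$$\sup_{t\le T}|x_t-\bar x_t|\prec\sqrt\ell/H\asymp\epsilon^{1/2-2\delta}.\tag{6.7}$$

As $\delta$ is arbitrary, this proves Theorem 3 for $k=1$.

*The case $k>1$.* Here (i) holds. We modify the lifted system on $\tilde N\times G$. Add to the fast equation independent noises along $\psi(h)F_1,\psi(h)F_2,\dots$. The $F_i$ are finitely many vector fields spanning $TG$, and $\psi\ge0$ is smooth and positive exactly on $(-\infty,\frac12)$. Hörmander's condition persists, and $\mu_{\tilde x}$ is still ergodic.

We check that $\mu_{\tilde x}$ is now the only ergodic measure. Let $E'$ be the support of another one. It is disjoint from the support of $\mu_{\tilde x}$, by Lemma 3.1. By the support theorem [SV72], $E'$ is invariant under the control system of the modified operator, and hence under the original diffusion.

The modified operator is elliptic on $\{h<\frac12\}$, so $E'$ contains the closure of every component of this set that it meets. As $G$ is connected, $E'$ therefore contains a point $y$ with $h(\tilde x,y)\ge\frac12$. But $\Pi_{\mathsf p\tilde x}(y,\cdot)$ is then carried by $E'$ and charges the support of $\mu_{\tilde x}$. This is a contradiction.

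The modified system thus has $k=1$ and averaged operator $\bar{\mathcal L}$. Start it at the time $t_1$ of Lemma 4.3, from $(\tilde x^{\iota_\epsilon}_{t_1},y_{t_1})$. By that lemma it agrees with $(\tilde x^{\iota_\epsilon},y)$ on $[t_1,T]$, except on an event of probability $O(\epsilon)$.

On $[0,t_1]$, run the $\bar{\mathcal L}$-diffusion from $\tilde x_0^{\iota_\epsilon}$ with independent noise. It stays within $\prec\sqrt\tau$ of $\tilde x^{\iota_\epsilon}$ on this interval. After $t_1$, use the coupling that gives (6.7).

The noise driving this diffusion is independent of $\iota_\epsilon$. By Lemma 4.3, we may change $\iota_\epsilon$ on an event of probability $O(\epsilon)$, independently of that noise, so that its law is exactly $(h_0^j)$. Projecting to $N$ completes the proof. □

## 7. The examples revisited

### 7.1 Proof of Proposition 2.1

Write $x=(u,v)$, with $du=dt$, $dv=\sin y\,dt$ and $x_0=(-1,0)$. Let $\varphi_+\geq0$ be smooth on $\mathbb T$ and positive exactly on $(0,\pi)$, and let $\varphi_-(y)=\varphi_+(-y)$. Set

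$$\mathcal L_x=\mathcal L^0+\tfrac12\sum_\pm\big(g_\pm(u)\varphi_\pm(y)\partial_y\big)^2,\qquad g_+=\sum_{n\text{ odd}}c_n\psi_n,\quad g_-=\sum_{n\text{ even}}c_n\psi_n .$$

Here $\psi_n$ is a non-zero bump function supported in $(-\frac1n,-\frac1{n+1})$, and the $c_n>0$ are to be chosen.

Suppose that $c_1,\dots,c_n$ have been chosen, with $n$ odd, and set the later coefficients to zero for the moment. Where $\psi_n\ne0$, the only invariant probability measure is $\mu^-$. By Lemma 4.1, with probability tending to $1$, the process $y^\epsilon$ visits $E^-$ while $u$ crosses this region. It then stays in $E^-$, where $\sin y\le-1/\sqrt2$. So there is $\epsilon_n<1/n$ with $\mathbf E(v_2-v_1)\le-0.6$ at $\epsilon=\epsilon_n$. For even $n$ the signs are reversed.

For fixed $\epsilon_n$, this expectation is continuous in $g_\pm$ for the uniform norm. Choose the later coefficients so small that it changes by less than $0.1$, and so that $g_\pm$ are smooth. Inductively we obtain one system for which

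$$(-1)^n\,\mathbf E(v_2^{\epsilon_n}-v_1^{\epsilon_n})\ge\tfrac12\quad\text{for all }n.$$

Since $|v_2-v_1|\le1$, there is no limit in law. □

### 7.2 Proof of Proposition 2.2

The argument is of Erdős–Rényi type [ER]. Put $\Lambda=\log(1/\epsilon)$ and cut $[0,1]$ into windows of length $w=c_0\epsilon\Lambda$.

Given the past, $y^\epsilon$ spends all but the first $\epsilon$ units of a window in the arc with probability at least $c_1e^{-c_2c_0\Lambda}$. For small $c_0$ and $\epsilon$, this exceeds $\epsilon^{1/8}$. On this event, and given $y^\epsilon$, the increment of $x^\epsilon$ over the window is centred Gaussian with variance at least $2(w-\epsilon)$. It exceeds $\sqrt{3w\Lambda}$ with probability at least $\epsilon^{4/5}$.

There are $\epsilon^{-1+o(1)}$ windows, and $\frac18+\frac45<1$. So, with probability tending to $1$, some increment exceeds $\sqrt{3w\Lambda}$ and all increments are smaller than $\pi$ in absolute value.

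The limit $\bar x$ is a Brownian motion. By a union bound, with probability tending to $1$ all its increments over the windows are smaller than $\sqrt{5w\Lambda/2}$. In any coupling, therefore,

$$2\sup_{t\le1}\rho(x^\epsilon_t,\bar x_t)\ge\big(\sqrt3-\sqrt{5/2}\,\big)\sqrt{c_0\epsilon}\,\Lambda$$

with probability tending to $1$. □

The order $\epsilon$ in Theorem 2 is also attained. With the same fast motion, $dx^\epsilon=\cos y^\epsilon\,dt$ and $x_0=y_0=0$, we have $\bar x=0$ and $\mathbf E\sin x_1^\epsilon=2\epsilon+O(\epsilon^{3/2})$.

### 7.3 Frame bundles

In the model of [Li17, §6.1], the slow variable lies in the frame bundle of a manifold, and the fast variable is a left invariant hypo-elliptic diffusion on $SO(n)$. The limit is a scaled horizontal Brownian motion, which is not elliptic. The Haar measure is invariant, so Assumption 1(ii) holds over a compact base. Theorem 3 gives the rate $\epsilon^{1/2-\delta}$ in every $L^p$, jointly for the position and its parallel transport.

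**Conclusions and open questions.** The constancy of the number of ergodic measures is the exact condition for the locally uniform law of large numbers, and it suffices for averaging. Under Assumption 1 the optimal exponent on path space is $1/2$. Two points remain unproved here.

1. We have not closed the gap between $\epsilon^{1/2-\delta}$ and the lower bound $\sqrt\epsilon\log(1/\epsilon)$.
2. When $\bar{\mathcal L}$ is degenerate and the invariant densities also vanish somewhere, our proof of Lemma 6.1 does not apply. In that case we obtain only Theorem 2.
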